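\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\numberwithin{equation}{section}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Coverings of normal subsets]{Finite coverings of normal subsets in profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E18; 20F14; 20D60.}
\keywords{Profinite groups; coverings; verbal subgroups; exponent; rank}

\begin{abstract}
Let $X$ be a normal subset of a profinite group, and suppose that $X$ lies in a union of $m$ subgroups. We prove that if these subgroups have exponent dividing $e$, then the exponent of $\langle X\rangle$ is bounded in terms of $e$ and $m$, and that if they have rank at most $r$, then the rank of $\langle X\rangle$ is bounded in terms of $r$ and $m$. If each of them satisfies a nontrivial law, then so does $\langle X\rangle$. This solves two problems of Acciarri and Shumyatsky on multilinear commutator words, and does so for all words, with bounds that do not depend on the word. Two companion problems of theirs are answered in the negative.
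\end{abstract}

\maketitle

\section{Introduction}

A subset $X$ of a group is normal if it is a union of conjugacy classes, and it is covered by subgroups $H_1,\dots,H_m$ if $X\subseteq H_1\cup\dots\cup H_m$. Dietzmann's lemma \cite[14.5.7]{Rob} says that a normal subset covered by finitely many finite subgroups generates a finite subgroup. One may ask which other properties pass from the $H_i$ to $\langle X\rangle$. The case that has received most attention is that of the set of values of a word $w$ in a group $G$, where $\langle X\rangle$ is the verbal subgroup $w(G)$. For example, Fern\'andez-Alcober, Morigi and Shumyatsky \cite{FMS} proved that if $m$ procyclic subgroups cover the commutators of a profinite group $G$, then $G'$ is procyclic modulo a normal subgroup of $m$-bounded order. Here and below, a quantity is called $(a,b,\dots)$-bounded if it has an upper bound that is a function of $a,b,\dots$ alone.

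Subgroups of profinite groups are understood to be closed, and generation is topological. A profinite group has rank at most $r$ if each of its subgroups has a generating set of size at most $r$. A multilinear commutator is a word built by nesting commutators without repeating a variable, such as $\gamma_k=[x_1,\dots,x_k]$ or $[[x_1,x_2],[x_3,x_4]]$.

Let $w$ be a multilinear commutator and $G$ a profinite group. Acciarri and Shumyatsky \cite{AS1} showed that if the $w$-values are covered by finitely many periodic subgroups, or subgroups of finite rank, then $w(G)$ has the same property. Detomi, Morigi and Shumyatsky extended this to countable coverings by subgroups \cite{DMS1} and by cosets \cite{DMS2}. These theorems give no bounds. For $w=\gamma_k$ it is shown in \cite{AS1} that a covering by $m$ subgroups of exponent dividing $e$ forces $w(G)$ to have $(e,k,m)$-bounded exponent, and similarly for the rank. Problems 4.4 and 4.8 of the survey \cite{AS2} ask whether these two statements hold for every multilinear commutator of weight $k$.

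We show that they do. In fact no assumption on the word is needed, since the only relevant property of its set of values is normality.

\begin{thmA}
Let $X$ be a normal subset of a profinite group $G$. If $X$ is covered by $m$ subgroups of exponent dividing $e$, then $\langle X\rangle$ has finite $(e,m)$-bounded exponent. The same holds if $G$ is a locally graded abstract group, and then $\langle X\rangle$ is locally finite.
\end{thmA}

Recall that a group is locally graded if each of its nontrivial finitely generated subgroups has a nontrivial finite quotient.

\begin{thmB}
Let $X$ be a normal subset of a profinite group $G$. If $X$ is covered by $m$ subgroups of rank at most $r$, then $\langle X\rangle$ has finite $(r,m)$-bounded rank.
\end{thmB}

Thus the exponent or rank of $w(G)$ is bounded for an arbitrary word $w$, and the bound is independent of $w$. Peng and Yang \cite{PY} have recently announced that periodic profinite groups have finite exponent. We do not use their theorem, but together with Theorem A it extends the result of \cite{AS1} on periodic subgroups to all words as well.

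Our proof also applies to arbitrary laws.

\begin{thmC}
For all positive integers $m$ and $n$ there is a nontrivial word $v$ with the following property. If a normal subset $X$ of a profinite or residually finite group is covered by $m$ subgroups, each satisfying a nontrivial law of length at most $n$, then $v$ is a law of $\langle X\rangle$.
\end{thmC}

Problems 4.2 and 4.7 of \cite{AS2} ask for sharper conclusions up to finite index. If the values of a multilinear commutator $w$ are covered by countably many subgroups of exponent dividing $e$ (or of rank at most $r$), must $w(G)$ have an open subgroup of exponent dividing $e$ (or of rank at most $r$)? Simple examples show that this fails even for finite coverings and $w=[x,y]$.

\begin{thmD}
There is a profinite group $G$ whose commutators are covered by seven subgroups of exponent $7$, while every open subgroup of $G'$ has exponent $49$. There is also a profinite group $G$ whose commutators are covered by seven subgroups of rank $6$, while every open subgroup of $G'$ has rank $7$.
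\end{thmD}

One step in the proof of Theorems A--C resembles \cite[Lemma 2.7]{FMS}. There one finds a coset of a subgroup that consists entirely of commutators. By the pigeonhole principle two of its elements lie in the same covering subgroup, which therefore contains their quotient and hence a large part of the subgroup in question. We replace the coset by an orbit $y^N\subseteq y[N,y]$, where $y\in X$ and $N$ is a subgroup normalized by $y$. (Such orbits also appear in \cite{DMS2}, in combination with Baire's theorem.) One covering subgroup $H$ contains a proportion at least $1/m$ of the orbit. The main new point is an induction in which each piece of the orbit either loses a covering subgroup or sees a suitable measure of this proportion double. As in \cite{FMS}, we obtain uniform bounds for finite groups and then pass to the limit.

For multilinear commutators there are also theorems that bound the exponent \cite{Shu} or the rank \cite{DMS3} of $w(G)$ in terms of $w$ and of the nilpotent or metanilpotent subgroups generated by $w$-values. They depend on the special form of the word and are not used here. We do use the classification of finite simple groups and the solution of the restricted Burnside problem, and our bounds are not explicit.

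\section{Finite groups with a normal subset covered by few subgroups}

All groups in this section are finite. In order to treat the three theorems together, we let $\lambda(G)$ denote one of the following: the exponent of $G$, the rank of $G$, or the length of a shortest nontrivial law of $G$. In each case $\lambda$ does not increase on passing to a section. We fix a positive integer $n$, and call a subset of a group \emph{$m$-covered} if it is covered by $m$ subgroups $H$ with $\lambda(H)\le n$. This property is preserved by taking homomorphic images and by intersecting with subgroups. When no parameters are named, ``bounded'' means $(m,n)$-bounded.

A group is semisimple if it is a direct product of nonabelian simple groups. We write $h^*(G)$ for the generalized Fitting height of $G$. If $N$ is normal in $G$, then $h^*(N)$ and $h^*(G/N)$ are at most $h^*(G)$, and their sum is at least $h^*(G)$. The height of a product of normal subgroups is the maximum of their heights. Moreover, $G$ has a normal series of length at most $2h^*(G)$ whose factors are nilpotent or semisimple.

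The first lemma collects what we need to know about $\lambda$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $N$ is normal in $G$, then $\lambda(G)$ is bounded in terms of $\lambda(N)$ and $\lambda(G/N)$.
\item Let $G$ be a direct product of groups $G_i$ with $\lambda(G_i)\le k$. If $\lambda$ is the rank, assume that the $G_i$ have pairwise coprime orders. Then $\lambda(G)$ is $k$-bounded.
\item If $G$ is generated by an $m$-covered subset and $Z\le Z(G)$, then $\lambda(G)$ is bounded in terms of $m$, $n$ and $\lambda(G/Z)$.
\item If $\lambda(G)\le n$, then $h^*(G)$ is $n$-bounded, and there is an $n$-bounded $d\ge5$ such that $\Alt(d)$ is not a section of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are clear for the exponent and the rank. For laws, substitute copies of a law of $G/N$, in disjoint sets of variables, into a law of $N$ to get (1). To get (2), note that up to renaming variables there are finitely many nontrivial words of length at most $k$, and take an iterated commutator of all of them, written in disjoint sets of variables.

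In (3) it is clear that $\lambda(G/G')$ is bounded. Further, $\lambda(G')$ is bounded in terms of $\lambda(G/Z)$. This is a theorem of Mann \cite{Mann} for the exponent, a theorem of Kurdachenko and Shumyatsky \cite{KuS} for the rank, and trivial for laws.

Since $\lambda(\Alt(d))$ tends to infinity with $d$, the second claim of (4) holds. The Fitting height of a soluble section of $G$ is $n$-bounded. For the rank this follows by applying Zassenhaus's theorem on soluble linear groups to the chief factors. In the other two cases we use the fact that the Fitting height of a soluble group is bounded in terms of the length of any of its nontrivial laws \cite{FLP}. Finally, the nonsoluble length of $G$ is at most the largest Fitting height of a soluble subgroup \cite[Corollary 1.2]{KhS}. Hence $h^*(G)$ is $n$-bounded.
\end{proof}

By (1), a product of boundedly many normal subgroups with bounded $\lambda$ again has bounded $\lambda$. We use this freely. The next lemma is the collecting argument of Dietzmann.

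\begin{lemma}\label{collect}
If $G$ is generated by a normal subset $X$ that is covered by subgroups $H_1,\dots,H_m$, then $G=H_1H_2\cdots H_m$.
\end{lemma}

\begin{proof}
Let $g\in G$ be a product of $k$ elements of $X$. Among all expressions $g=x_1\cdots x_k$ with $x_j\in X\cap H_{i_j}$, choose one for which $(i_1,\dots,i_k)$ is lexicographically least. If $i_j>i_{j+1}$, replacing $x_jx_{j+1}$ by $x_{j+1}x_j^{x_{j+1}}$ gives a smaller sequence. So $i_1\le\dots\le i_k$.
\end{proof}

\begin{lemma}\label{height}
If $X$ is an $m$-covered normal subset of a group $G$, then $h^*(\langle X\rangle)$ is bounded.
\end{lemma}

\begin{proof}
Let $c$ be an upper bound for $h^*(H)$ when $\lambda(H)\le n$. We prove that $h^*(\langle X\rangle)\le m(c+2)$ by induction on $m$, and then on $|G|$. The case $m=0$ is trivial. As $\langle X\rangle$ is the product of the normal subgroups generated by the classes in $X$, we may assume that $X$ is a single class and that $G=\langle X\rangle$. Let $H$ be one of the covering subgroups. We may assume that $H\ne G$.

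Choose a normal subgroup $M$ that is maximal subject to $HM\neq G$, and take $y\in X\setminus HM$. The set $y^M\subseteq yM$ is disjoint from $H$, so it is an $(m-1)$-covered normal subset of $M\langle y\rangle$. Since $[M,y]$ is normal in $\langle y^M\rangle$, induction gives $h^*([M,y])\le(m-1)(c+2)$. The $G$-conjugates of $[M,y]$ are normal in $M$, and their product is $[M,G]$ because the conjugates of $y$ generate $G$. Hence $h^*(M)\le(m-1)(c+2)+1$. If $N/M$ is a minimal normal subgroup of $G/M$, then $G=HN$, so that $h^*(G/M)\le c+1$. The lemma follows.
\end{proof}

It remains to deal with semisimple and with nilpotent normal subgroups. For the former we require two known results. The first is due to Babai, Cameron and P\'alfy \cite{BCP}; for the form of part (1) see Mar\'oti \cite{Mar}. Part (2) is their polynomial bound for primitive groups, applied to the affine groups given by the composition factors of $V$.

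\begin{thm}\label{bcp}
Let $d\ge5$ and suppose that $\Alt(d)$ is not a section of $D$.
\begin{enumerate}
\item If $D\le\Sym(k)$, then $|D|\le d^{k}$.
\item If $D\le\GL(V)$, where $V$ is a finite vector space of characteristic $p$, then $|D:O_p(D)|\le|V|^{c}$ with $c$ depending only on $d$.
\end{enumerate}
\end{thm}

The second combines theorems of Larsen and Tiep \cite[Theorem A]{LT} and of Liebeck and Shalev \cite{LS}.

\begin{thm}\label{characters}
There is a constant $\gamma>0$ such that, for every simple group $S$ of Lie type, every irreducible character $\chi$ of $S$ and every $g\in S$,
\[
|\chi(g)|\le\chi(1)^{1-\gamma\log|g^S|/\log|S|}.
\]
Moreover, the sum $\sum_\chi\chi(1)^{-2}$ over the irreducible characters of $S$ tends to $1$ as $|S|\to\infty$.
\end{thm}

We often use the fact that a nonabelian simple group with a proper subgroup of index $k$ has order at most $k!$.

\begin{lemma}\label{dense}
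Let $S$ be a simple group of Lie type and $D$ a proper subgroup with no section $\Alt(d)$. If $|C\cap D|\ge\delta|C|$ for some nontrivial conjugacy class $C$ of $S$ and some $\delta>0$, then $|S|$ is $(d,\delta)$-bounded.
\end{lemma}

\begin{proof}
We first show that $|S:D|\ge|S|^\eta$, where $\eta>0$ depends only on $d$. Suppose that $S$ is classical, with natural module of dimension $k$ over a field of order $q$ and characteristic $p$. We have $|S|_p\le|S|^{1/2}$, since $|S|_p$ is the degree of the Steinberg character. Theorem \ref{bcp}(2), applied to the preimage of $D$ in the corresponding linear group, gives $|D|\le|S|^{1/2}q^{ck}$. As $|S|\ge q^{k^2/4}$ for large $k$, we get $|D|\le|S|^{3/4}$ unless $k$ is $d$-bounded. In the remaining cases $S$ has $d$-bounded Lie rank. Then, by \cite{LaS}, the degree of each nontrivial irreducible character is at least a fixed positive power of $|S|$, and hence so is $|S:D|$.

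Now assume that $|S|$ is large. Put $\theta=\gamma\log|C|/\log|S|$ and $l=\lceil4/\theta\rceil$, and let $g\in C$. By the Frobenius formula and Theorem \ref{characters}, the probability that a product of $l$ independent uniformly random elements of $C$ equals a given element of $S$ is at most
\[
\frac1{|S|}\sum_\chi\chi(1)^2\left|\frac{\chi(g)}{\chi(1)}\right|^l\le\frac1{|S|}\sum_\chi\chi(1)^{-2}\le\frac2{|S|}.
\]
The product lies in $D$ with probability at least $\delta^l$. Therefore $|S:D|\le2\delta^{-l}$, and
\[
\eta\log|S|\le\log2+\left(1+\frac{4\log|S|}{\gamma\log|C|}\right)\log\frac1\delta .
\]
Since $|S|\le|C|!$, this inequality bounds $|S|$.
\end{proof}

\begin{lemma}\label{factor}
Let $N$ be a semisimple subgroup of a group $G$ and let $y\in N_G(N)$. Suppose that $y^N$ is $m$-covered, and that $H$ is a subgroup with $\lambda(H)\le n$ and $|y^N\cap H|\ge|y^N|/m$. If $S$ is a simple direct factor of $N$ that is not centralized by $y$, then either $S\le H$ or $|S|$ is bounded.
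\end{lemma}

\begin{proof}
Let $d$ be as in Lemma \ref{basic}(4), and assume that $|S|$ is large in terms of $m$ and $n$. Suppose first that $S\cong\Alt(k)$. Let $J\cong S^j$ be the product of the factors of $N$ that are isomorphic to $S$ and not centralized by $y$. The group $L=\langle y^N\rangle$ contains $[N,y]\ge J$, and it normalizes both $J$ and $y^N$. Its image in $\Aut(J)\le\Sym(kj)$ contains a copy of $J$. By Lemma \ref{collect} and Theorem \ref{bcp}(1), we have $(k!/2)^j\le d^{kjm}$, which is impossible for large $k$.

So $S$ is of Lie type. The set $y^N$ is a union of $S$-orbits. Replacing $y$ by an $N$-conjugate, we may therefore assume that $y\in H$ and that $I=\{a\in S\mid y^a\in H\}$ has at least $|S|/m$ elements.

Suppose that $y$ normalizes $S$. For independent uniformly random $a,b\in S$, the distribution of $(y^a)^{-1}y^b\in S$ is invariant under conjugation by $S$. This element lies in $H$ with probability at least $1/m^2$. It is trivial with probability $1/|S:C_S(y)|$, which is at most $1/(2m^2)$ as $S$ is large. Hence some nontrivial class $C$ of $S$ satisfies $|C\cap H|\ge|C|/(2m^2)$, and Lemma \ref{dense} gives $H\cap S=S$.

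Finally, suppose that $S^y\ne S$. The subgroup $E=H\cap(S\times S^y)$ contains $y^{-1}y^a=(a^{-1})^ya$ for every $a\in I$. Its projections to the two factors have index at most $m$, so they are the whole factors. If $S\not\le H$, then $E$ is the graph of an isomorphism, and consequently some $\psi\in\Aut(S)$ inverts every element of $I$. We now count in the manner of Brauer and Fowler. Some $g\neq1$ has at least $(|I|^2-|I|)/|S|\ge|S|/(2m^2)$ representations $g=ab^{-1}$ with $a,b\in I$. For each of them $g^\psi=a^{-1}b=(g^{-1})^a$, so all the elements $a$ that occur lie in one coset of $C_S(g)$. Thus $|S:C_S(g)|\le2m^2$, a contradiction.
\end{proof}

The next two lemmas are needed only when $\lambda$ is the rank.

\begin{lemma}\label{local}
Let $A$ be a group of rank at most $r$, generated by a normal subset $Y$. Suppose that, for every $t$, any $t$ elements of $Y$ generate a subgroup of order at most $f(t)$. Then $|A|$ is bounded in terms of $r$ and the function $f$.
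\end{lemma}

\begin{proof}
In this proof all bounds depend on $r$ and $f$. By Lemma \ref{basic}(4), $A$ has a normal series of bounded length with nilpotent or semisimple factors. We use induction on this length. Let $A/B$ be the top factor.

If $A/B$ is nilpotent, then the primes dividing its order are at most $f(1)$. Each of its Sylow subgroups is a quotient of $A$, and by the Burnside basis theorem it is generated by the images of $r$ elements of $Y$. If $A/B$ is semisimple, then it has at most $r$ simple factors, since they all have even order. Each of them is of bounded order or of Lie type and bounded Lie rank, by Lemma \ref{basic}(4). Such a group is generated by boundedly many conjugates of any nontrivial element \cite{GS}, and so by the images of boundedly many elements of $Y$. In both cases $|A:B|\le k$ for some bounded $k$.

By Schreier's lemma, $B$ is generated by the set of those products of at most $2k$ elements of $Y\cup Y^{-1}$ that lie in $B$. This normal subset satisfies the hypothesis with the function $t\mapsto f(2kt)$, and induction applies.
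\end{proof}

\begin{lemma}\label{finitary}
Let $V$ be elementary abelian or semisimple. Let $A\le\Aut(V)$ have rank at most $r$ and be generated by elements $a$ with $|V:C_V(a)|\le c$. Then $|[V,A]|$ is $(r,c)$-bounded.
\end{lemma}

\begin{proof}
Let $Y$ be the normal subset of all $a\in A$ with $|V:C_V(a)|\le c$, and let $B$ be generated by $t$ elements of $Y$. Then $|V:C_V(B)|\le c^t$. We claim that $|B|$ and $|[V,B]|$ are $(c,t)$-bounded. If $V$ is elementary abelian, then $|[V,B]|\le c^t$, and $b\mapsto b-1$ maps $B$ injectively into $\Hom(V/C_V(B),[V,B])$. If $V$ is semisimple, then $B$ centralizes a normal subgroup $V_0$ of $V$ of index at most $(c^t)!$. We have $V=V_0\times C_V(V_0)$, and the second factor is $B$-invariant. This proves the claim.

By Lemma \ref{local}, the order of $A$ is $(r,c)$-bounded. So we can take $B=A$ with an $(r,c)$-bounded $t$.
\end{proof}

We now consider a subgroup $N$ and a set $Y\subseteq N_G(N)$ that is invariant under conjugation by $N$. The subgroup $[N,Y]$ is the product of the normal subgroups $[N,y]$ of $N$, for $y\in Y$, and it is contained in $\langle Y\rangle$. Note that $y$ normalizes every subgroup lying between $[N,y]$ and $N$.

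\begin{prop}\label{semisimple}
Let $N$ be a semisimple subgroup of a group $G$, and let $Y$ be an $N$-invariant $m$-covered subset of $N_G(N)$. Then $\lambda([N,Y])$ is bounded.
\end{prop}

\begin{proof}
Each $N$-orbit in $Y$ has a proportion at least $1/m$ of its elements in one of the covering subgroups. Splitting $Y$ into $m$ parts, we may assume that the same subgroup $H$ serves for all orbits. The group $[N,Y]$ is the product of the simple factors of $N$ that are not centralized by $Y$. By Lemma \ref{factor} there is a bounded number $b$ such that those of order greater than $b$ lie in $H$. Let $V$ be the product of all simple factors of $N$ of order at most $b$. It suffices to bound $\lambda([V,Y])$, and Lemma \ref{basic}(2) does this unless $\lambda$ is the rank.

In that case $D=H\cap V$ has bounded exponent and bounded rank, and hence bounded order. Let $y\in Y$. The $V$-orbits in $y^N$ all have the same size, and one of them has a proportion at least $1/m$ of its elements in $H$. These elements lie in a single coset of $D$. Thus $|V:C_V(y)|\le m|D|$. All elements of $y^N$ centralize the same simple factors, so $[V,Y]=[V,Y\cap H]$. This group has bounded order by Lemma \ref{finitary}, applied to the group of automorphisms of $V$ induced by $\langle Y\cap H\rangle$.
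\end{proof}

In the nilpotent case the proportion of an orbit that lies in $H$ does not behave well when the orbit is broken into pieces, and we replace it by a maximum over a coset. Fix a subgroup $H$. If $y$ normalizes a subgroup $R$, put
\[
\rho(y,R)=\max\left\{\frac{|z^R\cap H|}{|z^R|}\ \Big|\ z\in yR\cap H\right\},
\]
with the value $0$ if $yR\cap H$ is empty. This number is at most $1$ and depends only on the coset $yR$.

\begin{lemma}\label{double}
Let $H\cap R\le M\le U\le R$, where $M$ is normal in $U$ and $V=U/M$ is abelian. If $h\in H$ normalizes $R$, $U$ and $M$, then
\[
\rho(h,M)\ge|V:C_V(h)|\,\rho(h,R).
\]
\end{lemma}

\begin{proof}
Put $D=H\cap R$. Then $hR\cap H=hU\cap H=hM\cap H=hD$. Let $z\in hD$, and observe that $|z^R\cap H|/|z^R|$ is the proportion of elements $a\in R$ with $z^a\in H$. If $a$ is such an element, then $z^a\in hD$. So the proportion of such elements in the coset $aU$ is at most $\rho(h,U)$. It follows that $\rho(h,R)\le\rho(h,U)$.

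In the same way, within each coset of $M$ in $U$ the proportion of elements $a$ with $z^a\in H$ is at most $\rho(h,M)$. But $z^a\in H$ implies that $[z,a]\in D\le M$, that is, $aM\in C_V(z)=C_V(h)$. Hence $\rho(h,U)\le\rho(h,M)/|V:C_V(h)|$.
\end{proof}

\begin{prop}\label{nilpotent}
Let $R$ be a nilpotent subgroup of a group $G$, and let $Y$ be an $R$-invariant $m$-covered subset of $N_G(R)$. Then $\lambda([R,Y])$ is bounded.
\end{prop}

\begin{proof}
By Lemma \ref{basic}(2) it suffices to treat $p$-groups $R$, with a bound independent of $p$. We use induction on $m$, the case $m=0$ being trivial. Let $H$ be one of the $m$ covering subgroups, and define $\rho$ with respect to $H$. We will prove the following statement, for all such $G$, $R$, $Y$, $H$ and all integers $t\ge-1$.
\begin{equation}\label{claim}
\begin{gathered}
\text{If $\rho(y,R)\ge2^{-t}$ for all $y\in Y$,}\\
\text{then $\lambda([R,Y])$ is $(m,n,t)$-bounded.}
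\end{gathered}
\end{equation}
This is enough, because in general $Y$ is a union of $m$ subsets, each of which is $R$-invariant and satisfies the hypothesis of (\ref{claim}) with $t=\lceil\log_2m\rceil$ for a suitable choice of $H$. We prove (\ref{claim}) by induction on $t$. If $t=-1$, then $Y$ is empty. Let $t\ge0$. For the rest of the proof, bounds may also depend on $t$.

The union of the $R$-orbits in $Y$ that do not meet $H$ is $(m-1)$-covered. By induction on $m$ we may discard it, and assume that every orbit meets $H$. For $y\in Y$ choose $h_y\in y^R\cap H$, depending only on the orbit of $y$, and write $y=h_yu_y$. The elements $u_y$ generate $[R,Y]$. Put
\[
D=H\cap R,\qquad U=[R,Y]D,\qquad M=\Phi(U)D,\qquad V=U/M.
\]
Each $h_y$ normalizes $[R,Y]$ and $D$, and therefore $U$ and $M$. Since $u_y\in U$, the element $y$ also normalizes $U$ and $M$, and it acts on the elementary abelian group $V$ in the same way as $h_y$. By Lemma \ref{double},
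\begin{equation}\label{gain}
1\ge\rho(h_y,M)\ge2^{-t}\,|V:C_V(y)|.
\end{equation}
Also $yM\cap H\subseteq h_yR\cap H=h_yD\subseteq h_yM$. So $yM$ meets $H$ if and only if $u_y\in M$. Define
\begin{align*}
Y_1&=\{y\in Y\mid y\text{ acts nontrivially on }V\},\\
Y_2&=\{y\in Y\mid y\text{ acts trivially on }V\text{ and }u_y\notin M\}.
\end{align*}
The set $Y_1$ is $R$-invariant. Put $W=[R,Y_1]$.

\smallskip
\emph{Step 1: $\lambda(W)$ is bounded.} We may assume that $Y_1$ is not empty. Divide $Y_1$ into two $M$-invariant parts, according to whether or not $yM$ meets $H$. For $y$ in the first part we have $yM=h_yM$, so $\rho(y,M)\ge2^{-(t-1)}$ by (\ref{gain}). The second part is $(m-1)$-covered. Apply induction on $t$ to the first part and induction on $m$ to the second, with $M$ in place of $R$. We conclude that $\lambda(T)$ is bounded, where $T=[M,Y_1]$.

Let $L=\langle Y_1\rangle$. Then $W\le L$, and $L/W$ is generated by the images of the $h_y$ with $y\in Y_1$. So $L/W$ is a section of $H$. The group of automorphisms of $V$ induced by $L$ is also a section of $H$, and (\ref{gain}) gives $|V:C_V(y)|\le2^t$ for $y\in Y_1$. In particular $p\le 2^t$. It follows that $\lambda([V,L])$ is bounded: this is clear for the exponent and for laws, and for the rank it is Lemma \ref{finitary}.

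Let $Q$ be the preimage in $W$ of the subgroup $[WM/M,L]$ of $WM/M$. Then
\[
L\ge W\ge Q\ge W\cap M\ge T
\]
is a chain of normal subgroups of $L$. The factors $W/Q$ and $(W\cap M)/T$ are centralized by $L$, and $Q/(W\cap M)$ embeds in $[V,L]$. Recall that $L$ is generated by an $m$-covered set. Using parts (3) and (1) of Lemma \ref{basic} alternately, we bound in turn the value of $\lambda$ on $L/Q$, $L/(W\cap M)$, $L/T$ and $L$. In particular $\lambda(W)$ is bounded.

\smallskip
\emph{Step 2: $\lambda(U)$ is bounded.} If $y\in Y_2$, then $y^U\subseteq yM$ and $yM$ is disjoint from $H$. So $Y_2$ is $U$-invariant and $(m-1)$-covered, and $\lambda([U,Y_2])$ is bounded by induction on $m$. Hence $E=W[U,Y_2]$ is a normal subgroup of $U$ with $\lambda(E)$ bounded. Put $K=U\langle Y_2\rangle$. As $[U,Y_2]\le E\le U$, the subgroup $E$ is normal in $K$, and $Y_2$ centralizes $\overline U=U/E$. Write $\overline K=K/E$.

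The group $U$ is generated by $D$ and the elements $u_y$. Those $u_y$ that lie in $M=\Phi(U)D$ may be omitted, and $u_y\in W$ for $y\in Y_1$. Therefore $\overline U$ is generated by the images of $D$ and of the $u_y$ with $y\in Y_2$. Set
\[
A=\langle D,\ h_y\mid y\in Y_2\rangle\le H\cap K.
\]
For $y\in Y_2$, the element $u_y=h_y^{-1}y$ induces the same automorphism of $\overline U$ as $h_y^{-1}$. So the group of automorphisms of $\overline U$ induced by $A$ is exactly the group of inner automorphisms, and $\overline U/Z(\overline U)$ is a quotient of $A$. Since $K=UA$, the group $K/U$ is a quotient of $A$ as well. Thus $\lambda(\overline K/Z(\overline U))$ is bounded. Now $Z(\overline U)$ is central in $\overline K$, and $\overline K$ is generated by the image of the $m$-covered set $A\cup Y_2$. By Lemma \ref{basic}(3), $\lambda(\overline K)$ is bounded, and hence so is $\lambda(U)$.

Since $[R,Y]\le U$, this establishes (\ref{claim}).
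\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{main}
If $X$ is an $m$-covered normal subset of a finite group $G$, then $\lambda(\langle X\rangle)$ is $(m,n)$-bounded.
\end{thm}

\begin{proof}
We may assume that $G=\langle X\rangle$. By Lemma \ref{height}, $G$ has a normal series of bounded length with nilpotent or semisimple factors. Let $N$ be its smallest nontrivial term. By induction on the length, $\lambda(G/N)$ is bounded. By Proposition \ref{semisimple} or Proposition \ref{nilpotent}, the value of $\lambda$ on $[N,G]=[N,X]$ is bounded too. Since $N/[N,G]$ is central in $G/[N,G]$, parts (3) and (1) of Lemma \ref{basic} finish the proof.
\end{proof}

\section{Proofs of the main results}

The bound in Theorem \ref{main} is the same for all finite quotients of a given group, and Theorems A, B and C follow from this.

\begin{proof}[Proof of Theorem A]
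Theorem \ref{main}, with $\lambda$ the exponent and $n=e$, provides an integer $b$ depending only on $e$ and $m$ such that $x^b=1$ holds in every finite group generated by a normal subset that is covered by $m$ subgroups of exponent dividing $e$. If $G$ is profinite, then $x^b=1$ holds in $\langle X\rangle N/N$ for every open normal subgroup $N$, and hence in $\langle X\rangle$.

Now let $G$ be locally graded, and let $L$ be a subgroup generated by finitely many elements of $X$. Then $L$ is generated by its normal subset $X\cap L$, so every finite quotient of $L$ has exponent dividing $b$. By the solution of the restricted Burnside problem \cite{Z1,Z2}, $L$ has a smallest normal subgroup $L_0$ of finite index. The group $L_0$ is finitely generated and has no nontrivial finite quotient, so $L_0=1$. Thus $L$ is finite of exponent dividing $b$. Every finite subset of $\langle X\rangle$ lies in such a subgroup $L$.
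\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem \ref{main} with $\lambda$ the rank and $n=r$. It bounds the rank of $\langle X\rangle N/N$ in terms of $r$ and $m$, for every open normal subgroup $N$ of $G$. The rank of $\langle X\rangle$ is the supremum of these ranks.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $G$ be the ambient group, and let $N$ be a normal subgroup of finite index, open if $G$ is profinite. By Theorem \ref{main}, $\langle X\rangle N/N$ satisfies a nontrivial law of $(m,n)$-bounded length. As in the proof of Lemma \ref{basic}(2), there is a single nontrivial word $v$ that is a consequence of each nontrivial word of at most this length. The subgroups $N$ intersect trivially, so $v$ is a law of $\langle X\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $F$ be elementary abelian of order $8$, and let $\chi_1,\dots,\chi_7$ be the nontrivial homomorphisms $F\to\{\pm1\}$. Any two elements of $F$ lie in the kernel of some $\chi_i$.

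Let $U$ be the profinite group of upper unitriangular $8\times8$ matrices over $\mathbb F_7[[t]]$. Let $f\in F$ act on $U$ as conjugation by the diagonal matrix whose $j$th entry is $\prod_{i<j}\chi_i(f)$. This action multiplies the entry $u_{i,i+1}$ of $u\in U$ by $\chi_i(f)$. Put $G=U\rtimes F$ and $U_i=\{u\in U\mid u_{i,i+1}=0\}$ for $1\le i\le7$. Each $U_i$ is normal in $G$. If $\chi_i(f)=\chi_i(f')=1$, then $uf$ and $u'f'$ commute modulo $U_i$ for all $u,u'\in U$. So the seven subgroups $U_i$ cover the commutators of $G$.

For $u\in U$ we have $u^7=1+(u-1)^7$, and the only entry of $(u-1)^7$ that can be nonzero is $u_{12}u_{23}\cdots u_{78}$. Hence each $U_i$ has exponent $7$, and $U$ has exponent $49$. Every elementary matrix $1+aE_{i,i+1}$ is inverted by an element of $F$, and so lies in $G'$ because $2$ is a unit. These matrices generate $U$, whence $G'=U$. Each open subgroup of $U$ contains $1+t^k(E_{12}+\dots+E_{78})$ for large $k$, and this element has order $49$.

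For the second example take $G=\mathbb Z_7^{\,7}\rtimes F$, where $F$ acts on the $i$th copy of the $7$-adic integers through $\chi_i$. By the same argument, every commutator lies in $\mathbb Z_7^{\,7}$ and has a zero coordinate, while $G'=\mathbb Z_7^{\,7}$. Thus the commutators are covered by seven subgroups of rank $6$, and every open subgroup of $G'$ has rank $7$.
\end{proof}

\end{document}
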